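# Irreducibility implies ergodicity for parabolic SPDEs driven by pure jump noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang, Yang, Zhai and Zhang proved that SPDEs with pure jump noise are irreducible under a condition on the support of the Lévy measure alone. For non-contractive equations, the known ways of passing from irreducibility to ergodicity require jump sizes with a density.

We remove this requirement for a class of parabolic equations with additive noise. The class contains the 2D Navier–Stokes equations in a bounded domain at every viscosity. If the noise hits every direction at a rate bounded from below, then irreducibility implies that the invariant measure is unique and attracts every initial law. The result applies to cylindrical noise with a general, even two-point, jump distribution, an arbitrarily small jump rate, and coefficients that decay arbitrarily fast. The proof uses only the randomness of the jump times. It counts the low-frequency vectors orthogonal to all jump-time variations, and shows by means of a log-determinant potential that they die out.

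**Keywords:** ergodicity; irreducibility; pure jump noise; singular Lévy measure; Navier–Stokes equations; coupling.

**AMS Subject Classification (2020):** 60H15; 60G51; 37A25; 35Q30.

## 1 Introduction and motivation

Let $P_t(x,\cdot)$ be the transition probabilities of a Markov process on a Hilbert space $H$. The process is *irreducible* if $P_t(x,O)>0$ for all $t>0$, $x\in H$ and non-empty open $O$. We call it *mixing* if there is a probability measure $\mu$ with $P_t(x,\cdot)\to\mu$ weakly for every $x$. This paper asks when the first property implies the second for an equation
$$dX+AX\,dt=F(X)\,dt+dL \tag{1.1}$$
with a pure jump Lévy process $L$. The basic example is
$$L(t)=\sum_k\beta_kL_k(t)e_k, \tag{1.2}$$
where the $e_k$ are the eigenvectors of $A$, the $L_k$ are i.i.d. real Lévy processes, and $\beta_k\ne0$.

Irreducibility is well understood. By [19], it holds whenever the support of the Lévy measure generates a dense additive semigroup. In (1.2), two possible jumps of opposite signs and irrational ratio suffice. In [19], uniqueness of the invariant measure is deduced when the distance between two solutions cannot increase. This leaves out the Navier–Stokes equations and the other non-monotone models that are shown there to be irreducible.

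**The existing results**

For Lipschitz $F$ and cylindrical stable noise, ergodicity is studied in [17, 18], under lower bounds on $|\beta_k|$. Shell models and related systems with noise of tempered stable type are treated in [4, 9].

For the 2D Navier–Stokes equations, uniqueness is known when the noise has a non-degenerate Wiener part [7], and for kicks at Poisson times whose amplitudes have densities [13]; see also [15]. The closest work is that of Peng, Zhai and Zhang [16]. They prove uniqueness on the torus for a subordinated Brownian motion of infinite activity, which may act on as few as four modes. For general cylindrical Lévy noise, Dong, Xu and Zhang constructed invariant measures and asked about uniqueness [8, Remark 1.4].

These uniqueness proofs perturb the *size* of the noise, which is impossible for an atomic Lévy measure. In finite dimensions one can perturb the jump *times* instead [2, 5], and Kulik [14] obtained ergodicity in this way. There, one rare sequence of jumps makes two solutions coincide. In infinite dimensions it only brings them closer, and they may separate again long before the next such sequence.

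**Our contributions**

**(I)** Theorem 2.1 shows that irreducibility implies mixing under one non-degeneracy condition on the Lévy measure $\nu$:
$$\inf_{|\xi|=1}\int\frac{\langle\xi,Az\rangle^2}{|Az|^2}\,\nu(dz)>0.$$
The condition involves only the directions and rates of the jumps. It holds automatically for (1.2).

**(II)** The theorem covers hydrodynamical systems and reaction–diffusion systems, with no large viscosity and no gaps in the spectrum of $A$. For instance, the 2D Navier–Stokes equations are mixing when the $L_k$ are compound Poisson processes with jumps $1$ and $-\sqrt2$, at any positive rate.

**(III)** Proposition 3.5 shows, without irreducibility, that variations of the jump times stabilise the linearised equation at every exponential rate.

**Comparison with the existing works**

We need no density, no lower bound on $|\beta_k|$, and no infinite activity of the components. On the other hand, unlike [16], we force all modes, and the total mass of $\nu$ is necessarily infinite. The noise is additive and takes values in $D(A)$. For quadratic nonlinearities we assume a fourth moment. The question of [8] is therefore answered for irreducible noises of this kind, but not for untruncated stable noise. We obtain no rate of convergence.

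**The main idea**

Moving a jump time changes the solution at time $t$, to first order, by a certain vector. Let $N_t$ be the orthogonal complement of all these vectors. For Wiener noise one shows that the analogous space is trivial [10]. Here each mode may jump only rarely, so instead we count the dimensions of $N_t$ below a frequency $\Lambda$.

Jumps remove these dimensions at a rate proportional to their number. New ones can only come down from higher frequencies. If the descent is slower than exponential, the polynomial growth of the eigenvalue counting function cannot make up the losses.

For the Navier–Stokes equations, the classical log-convexity estimate [1, 3] allows exactly exponential descent. We improve it by a Gaussian transform of Bargmann type in the spectral variable. The transform distorts the norm by a large constant. We therefore count with a steep log-determinant, for which this distortion is negligible.

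Finally, the linear estimate is turned into a coupling. The regularised control in that step comes from [10], and the idea of realising it by a transformation of the noise comes from [12].

Section 2 states the results, Section 3 proves them, and Section 4 gives applications.

## 2 Preliminaries and statements of the main results

Let $H$ be a separable real Hilbert space with norm $|\cdot|$. Let $A$ be self-adjoint with an orthonormal eigenbasis $(e_k)$ and eigenvalues $0<\lambda_1\le\lambda_2\le\cdots$. Put
$$V=D(A^{1/2}),\quad\|u\|=|A^{1/2}u|,\qquad U=D(A^{2/3}),\quad|u|_U=|A^{2/3}u|.$$
We write $\Pi_\Lambda$ for the spectral projection of $A$ on $[0,\Lambda]$, and $\pi_E$ for the orthogonal projection onto a closed subspace $E$.

**Assumption 2.1.** There is $D>0$ with $\operatorname{rank}\Pi_\Lambda\le C\Lambda^D$. Moreover $F(u)=-B(u,u)+G(u)$, where $B$ and $G$ are as follows.

(a) $B:V\times V\to V^*$ is bilinear, $\langle B(u,v),v\rangle=0$, and
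$$|\langle B(u,v),w\rangle|\le C|u|^{1/2}\|u\|^{1/2}\|v\|\,|w|^{1/2}\|w\|^{1/2}.$$
For $u\in D(A)$, the best constant $|u|_*$ in
$$|\langle B(u,w),v\rangle|+|\langle B(v,w),u\rangle|\le|u|_*|v|\,\|w\|$$
satisfies $|u|_*^2\le C|u||Au|$.

(b) $G:H\to H$ is Lipschitz and Gâteaux differentiable, and
$$|\langle(DG(u)-DG(u'))v,w\rangle|\le C\|u-u'\|\min(|v|\,\|w\|,\|v\|\,|w|).$$
There is a bounded linear operator $G_0$ with $\sup_u|G(u)-G_0u|<\infty$ and $\langle G_0u,u\rangle\le\frac12\|u\|^2$.

**Assumption 2.2.** $L$ is a Lévy process in $D(A)$ without Gaussian part. Its Lévy measure satisfies $\int_{|Az|>1}|Az|^\alpha\nu(dz)<\infty$, where $\alpha=4$ if $B\neq0$, and $\alpha\in(0,1]$ is arbitrary if $B=0$.

**Assumption 2.3.** There is $r>0$ such that
$$\int\frac{\langle\xi,Az\rangle^2}{|Az|^2}\,\nu(dz)\ge r|\xi|^2\qquad\text{for all }\xi\in H.$$
The integral may be infinite.

We record some consequences of Assumption 2.1. A dyadic spectral decomposition gives $|u|_*\le C|u|_U$. Put
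$$M(u)v=-B(u,v)-B(v,u)+DG(u)v,\qquad m(u)=C(1+|u|_*),$$
with $C$ large. For $u,u',z\in U$ and $v\in V$,
$$|M(u)^*v|\le m(u)\|v\|,\qquad|(M(u)-M(u'))^*v|\le C|u-u'|_U\|v\|, \tag{2.1}$$
$$\langle F(u+v)-F(u),v\rangle\le m(u)|v|\|v\|,\qquad\|F(u+v)-F(u)-M(u)v\|_{V^*}\le C|v|\|v\|, \tag{2.2}$$
$$|F(u+z)-F(u)-M(u)z|\le C|z|_U^2. \tag{2.3}$$
Also, $M:U\to\mathcal L(U,H)$ is Lipschitz.

**Proposition 2.1.** *Under Assumptions 2.1 and 2.2 the following hold.*

1. *For $x\in H$, (1.1) has a unique solution $X^x\in D([0,\infty);H)\cap L^2_{loc}([0,\infty);V)$. It is càdlàg in $U$ for $t>0$, and for $t\ge0$ if $x\in U$. The solutions form a Feller process, and*
$$|X^x_t-X^y_t|\le|x-y|\exp\Big(C\int_0^t(1+\|X_s^x\|^2)\,ds\Big). \tag{2.4}$$
2. *An invariant measure exists. There is a compact set $\mathcal K\subset H$ with $\liminf_{t\to\infty}P_t(x,\mathcal K)>1/2$ for all $x$.*
3. *Every stationary solution satisfies $\mathbb E\,m(X_0)^2<\infty$ and $\mathbb E\log(1+\sup_{s\le t}|X_s|_U)<\infty$.*

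*Proof.* The function $v=X-L$ solves $v'+Av=F(v+L)-AL$. The usual Galerkin argument applies path by path and gives existence, uniqueness and (2.4). Since
$$|F(u)|\le C\big(1+|u|+|u|^{1/2}|Au|^{1/2}\|u\|\big), \tag{2.5}$$
we have
$$\tfrac d{dt}\|v\|^2+|Av|^2\le C(1+|AL|^2+|X|^2+|X|^2\|X\|^4).$$
Gronwall's lemma bounds $v$ in $L^\infty(V)\cap L^2(D(A))$ away from $t=0$, in terms of $|x|$ and $\sup|AL|$. Thus $F(X)\in L^4(H)$ there. As $\|A^{2/3}e^{-tA}\|\le t^{-2/3}\in L^{4/3}(0,1)$, the mild formula shows that $v$ is continuous in $U$. For $x\in U$, local existence in $U$ gives continuity at $0$.

We next claim that
$$\mathbb E|X^x_t|^\alpha\le e^{-ct}|x|^\alpha+C.$$
If $B\ne0$, this is Itô's formula for $|X|^4$, which also gives
$$\mathbb E\int_0^t(1+|X|^2)\|X\|^2ds\le C(1+t+|x|^4).$$
If $B=0$, use the mild formula for the exponentially stable semigroup $e^{-t(A-G_0)}$. Estimate the small jumps in $L^2$, and the large jumps by subadditivity of $s\mapsto s^\alpha$. The claim, the smoothing above and the Krylov–Bogoliubov theorem prove (2). The claim also shows that invariant measures have a finite $\alpha$-th moment.

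If $B=0$, then $m$ is constant and (3) follows from the mild formula. Suppose $B\ne0$. The function $\log(1+\|u\|^2)$ has bounded first and second derivatives on $V$. Itô's formula and (2.5) therefore give, for a stationary solution,
$$\mathbb E\sup_{s\le t}\log(1+\|X_s\|^2)+\mathbb E\int_0^t\frac{|AX_s|^2}{1+\|X_s\|^2}ds<\infty.$$
Since $|u||Au|\le|Au|^2/(1+\|u\|^2)+|u|^2(1+\|u\|^2)$, we get $\mathbb E\,m(X_0)^2<\infty$. By (2.5), $\log^+\|F(X)\|_{L^4(0,t;H)}$ is integrable too. The mild formula and stationarity finish the proof. $\square$

We can now state the main results.

**Theorem 2.1.** *Let Assumptions 2.1–2.3 hold. If (1.1) is irreducible, then it has exactly one invariant measure $\mu$. This measure has full support, and $P_t(x,\cdot)\to\mu$ weakly as $t\to\infty$ for every $x\in H$.*

It rests on the following statement, which does not use irreducibility.

**Theorem 2.2.** *Let Assumptions 2.1–2.3 hold, and let $\mu$ be invariant. There are $t_1>0$ and a set of points $u$ of positive $\mu$-measure with the following property. For each $x\in H$, the solutions $X^x$ and $X^u$ can be coupled so that*
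$$\lim_{x\to u}\ \mathbb P\Big(\lim_{j\to\infty}|X^x_{jt_1}-X^u_{jt_1}|=0\Big)=1.$$

**Corollary 2.1.** *Let Assumptions 2.1–2.3 hold. If the finite sums of elements of the support of $\nu$ are dense in $H$, then the conclusions of Theorem 2.1 hold.*

*Proof.* By [19, Theorem 2.2 and Section 4.1], this density condition implies irreducibility under two further hypotheses. The first is that the equation is well posed and strong Markov. The second is that, for each $h\in H$ and each small ball around $h$, solutions starting close enough to $h$ remain in the ball for some fixed time with probability bounded below. Both follow from Proposition 2.1(1) and right continuity of paths. $\square$

## 3 Proofs of the main results

Assumptions 2.1–2.3 are in force. Unless stated otherwise, $X$ is a stationary solution with marginal $\mu$, adapted to a filtration $(\mathcal F_t)$ for which $L$ is a Lévy process.

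### 3.1 The adjoint equation

Write $M_t=M(X_t)$ and $m_t=m(X_t)$. Let $J_{s,t}$ be the evolution operator of $v'+Av=M_tv$ on $H$. It is compact for $s<t$. An *adjoint solution* on $[s_0,t]$ is a function $\xi_s=J_{s,t}^*\xi_t$. It solves $\xi'=A\xi-M_s^*\xi$, and lies locally in $L^2(D(A))\cap H^1(H)$ on $[s_0,t)$.

Define the frequency $\mathfrak f(\xi)=\|\xi\|^2/|\xi|^2$. Then
$$\mathfrak f'\,|\xi|^2=2|(A-\mathfrak f)\xi|^2-2\langle(A-\mathfrak f)\xi,M_s^*\xi\rangle.$$
Together with (2.1), this gives the classical inequalities
$$\frac d{ds}\log\mathfrak f(\xi_s)\ge-\frac{m_s^2}2,\qquad\frac d{ds}\log|\xi_s|\ge\frac{\mathfrak f(\xi_s)-m_s^2}2. \tag{3.1}$$
In particular the frequency stays bounded backward in time, so $J^*_{s,t}$ is injective.

A jump $z$ from the state $u$ changes the drift by
$$w(u,z)=-Az+F(u+z)-F(u).$$
Put $\hat w=w/(|w|+|Az|)$. At a jump time $\tau$, put $w_\tau=w(X_{\tau-},\Delta L_\tau)$, and define $\hat w_\tau$ similarly. Given an $\mathcal F_0$-measurable closed subspace $N_0$, set
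$$N_t=\{\xi:\ J_{0,t}^*\xi\in N_0,\ \ \langle J^*_{\tau,t}\xi,w_\tau\rangle=0\text{ for all jump times }\tau\in(0,t]\}.$$
Define $N_{t-}$ in the same way with $\tau<t$. Then $J^*_{s,t}N_{t-}\subset N_s$ for $s<t$, and $N_\tau=N_{\tau-}\cap w_\tau^\perp$.

Let $n(N,\Lambda)$ be the largest dimension of a subspace of $N\cap V$ on which $\mathfrak f\le\Lambda$. By the min–max principle, $n(N,\Lambda)\le C\Lambda^D$.

### 3.2 An almost monotone frequency

The next proposition is a pathwise statement. Set $M_t=M_0$ for $t<0$. For parameters $T,b,\delta_0,\varepsilon$, put
$$\bar M_t^*=\frac1\varepsilon\int_{t-\varepsilon}^tM_s^*\,ds,\qquad d_t=\|M_t^*-\bar M^*_t\|_{\mathcal L(V,H)},$$
$$t_*=\sup\Big\{t\le T:\ m_s\le b\text{ for }s<t,\ \int_0^td_s^2\,ds\le\delta_0\Big\}.$$

**Proposition 3.1.** *Let $T>2$ and $b>0$. There are $K\ge1$, $p\ge64$ and $\delta_0>0$ with*
$$2TK^2e^{-p/8}\le1 \tag{3.2}$$
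*such that the following holds for every $\varepsilon\in(0,1)$ and every $\Lambda\ge\Lambda_*(T,b,\varepsilon)$. For $0<t\le t_*$ there are bounded quadratic forms $q_t\le\tilde q_t$ on $H$, determined by $X|_{[0,t)}$, with*
$$K^{-1}|\xi|^2\le q_t(\xi)\le K|\xi|^2.$$
*There is also a function $\ell\ge0$ with $\int_0^{t_*}\ell\le p/16$. For every non-zero adjoint solution on $[0,t]$, $t\le t_*$, the quantity $\phi_s=\log(\tilde q_s(\xi_s)/q_s(\xi_s))$ satisfies:*

1. *If $\phi_t\le p/2$, then $\phi_s\le\phi_t+\int_s^t\ell$ for $0<s\le t$.*
2. *If $t\ge1$ and $\phi_t\le p/2$, then $\mathfrak f(\xi_0)\le6\Lambda$.*
3. *If $t=T$ and $\mathfrak f(\xi_T)\le\Lambda$, then $\phi_s\le p/8$ for $0<s\le T-1$.*

The point is that the factor $6$ depends on neither $T$ nor $b$, and that $p$ is chosen after $K$.

*Proof.* Constants $c$ are independent of $\Lambda$, and $o(1)$ refers to $\Lambda\to\infty$.

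**Step 1. The transform.** Put $\Pi=\Pi_{4\Lambda}$, $\bar A_t=A-\bar M_t^*\Pi$ and $\sigma^2=\Lambda/(64T)$. Since $\|\bar A_t-A\|\le2b\sqrt\Lambda$, on the complexification $H_{\mathbb C}$ we have
$$\|e^{i\theta\bar A_t}\|\le e^{2b\sqrt\Lambda|\theta|},\qquad\theta\in\mathbb R. \tag{3.3}$$
Let $W_t\xi\in L^2(\mathbb R,dx;H_{\mathbb C})$ be the unitary Fourier transform, with kernel $e^{-i\theta x}$, of
$$\theta\longmapsto\pi^{-1/4}\sigma^{1/2}e^{-\sigma^2\theta^2/2}e^{i\theta\bar A_t}\xi.$$
Put $q_t(\xi)=\|W_t\xi\|_{L^2}^2$. Plancherel's theorem and (3.3), applied to $\pm\theta$, give the bounds on $q_t$ with $K=K(T,b)$. Now fix $p\ge64$ satisfying (3.2).

Differentiation in $\theta$ gives, on $D(A)$,
$$W_t\bar A_t=(x+\sigma^2\partial_x)W_t. \tag{3.4}$$
By (3.3), $\|\sigma^2\partial_xW_t\|\le c\sqrt\Lambda$. Hence $\|xW_t-W_tA\|\le c\sqrt\Lambda$. Also $\|\partial_t\bar A_t\|\le4b\sqrt\Lambda/\varepsilon$, so by Duhamel's formula $t\mapsto W_t$ is Lipschitz in norm with constant $c/\varepsilon$.

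Duhamel's formula likewise gives $\|e^{i\theta x}W_t-W_te^{i\theta A}\|\le c|\theta|\sqrt\Lambda$. Therefore, if $\psi'$ has an integrable Fourier transform,
$$\|\psi(x/\Lambda)W_t-W_t\psi(A/\Lambda)\|\le c_\psi\Lambda^{-1/2}. \tag{3.5}$$
This applies to smooth step functions. Let $\chi$ be one that rises from $0$ to $1$ on $[7/2,4]$. Then (3.5) also applies to $\psi(x)=\sqrt x\,\chi(x)$, because the $j$-th dyadic piece of $\psi'$ has Fourier $L^1$ norm $O(2^{-j/2})$. Consequently
$$\|(I-\Pi)\xi\|^2\le c\int_{x\ge7\Lambda/2}x\,|W_t\xi|^2dx+c|\xi|^2. \tag{3.6}$$

**Step 2. Proof of (1).** Let $\chi_0$ rise smoothly from $0$ to $1$ on $[2,3]$, with $0\le\chi_0'\le2$. Put
$$g(x)=e^{p\chi_0(x/\Lambda)},\qquad\tilde q_t(\xi)=\int g\,|W_t\xi|^2dx.$$
For an adjoint solution, (3.4) shows that $y=W_t\xi_t$ satisfies $y'=xy+\sigma^2\partial_xy+e$, where
$$e=W_t(\bar M_t^*\Pi-M_t^*)\xi+(\partial_tW_t)\xi.$$
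Thus
$$\|e\|_{L^2}\le K^{1/2}\big(2\sqrt\Lambda\,d_t|\xi|+b\|(I-\Pi)\xi\|\big)+c\varepsilon^{-1}|\xi|. \tag{3.7}$$

Write $\rho=e^{\phi_t}$, and choose $x_\rho\in[2\Lambda,3\Lambda]$ with $g(x_\rho)=\rho$. Since $\int(g-\rho)|y|^2=0$,
$$\mathcal D:=\int(g-\rho)\,x\,|y|^2=\int(g-\rho)(x-x_\rho)|y|^2,$$
and the last integrand is non-negative. Differentiation gives
$$\rho'q_t=2\mathcal D-\sigma^2\int g'|y|^2+2\operatorname{Re}\int(g-\rho)\langle y,e\rangle.$$
We have $(g-\rho)^2\le\|g'\|_\infty(g-\rho)(x-x_\rho)$ and $g'\le2pg/\Lambda$. Young's inequality therefore yields
$$\rho'q_t\ge\mathcal D-\frac p{32T}\rho q_t-\frac{2pe^p}\Lambda\|e\|_{L^2}^2. \tag{3.8}$$

Suppose $\phi_t\le p-1$. Then $(g-\rho)(x-x_\rho)\ge x/7$ for $x\ge7\Lambda/2$. By (3.6), $\|(I-\Pi)\xi\|^2\le c(\mathcal D+|\xi|^2)$. Insert this and (3.7) into (3.8). For large $\Lambda$ the term $c\mathcal D/\Lambda$ is absorbed by $\mathcal D$. As $\rho\ge1$, we obtain
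$$\phi_t'\ge-\ell(t),\qquad\ell(t)=\frac p{32T}+c_1d_t^2+\frac{c_2}\Lambda,$$
where $c_1$ depends only on $T$ and $b$. Take $\delta_0=1/c_1$ and $\Lambda\ge c_2T$. Then $\int_0^{t_*}\ell\le p/32+2\le p/16$. If $\phi_t\le p/2$, then $\phi$ cannot reach $p-1$ at earlier times. This proves (1).

**Step 3. Proof of (2) and (3).** Duhamel's formula and the singular Gronwall lemma give $\|J_{s,t}^*\|_{\mathcal L(H,V)}\le c(t-s)^{-1/2}$. Applying Duhamel's formula again, for fixed $a\ge2$,
$$\|J^*_{t-a/\Lambda,t}-e^{-aA/\Lambda}\|_{\mathcal L(H)}=o(1),\qquad\|J^*_{t-a/\Lambda,t}-e^{-aA/\Lambda}\|_{\mathcal L(H,V)}\le c. \tag{3.9}$$

In case (2), part (1) gives $\phi_s\le3p/4$ at $s=a/\Lambda$. Thus $\int_{x\ge3\Lambda}|y|^2\le e^{-p/4}q_s$. By (3.5),
$$|(I-\Pi)\xi_s|\le(Ke^{-p/8}+o(1))|\xi_s|,$$
so $|\Pi\xi_s|\ge|\xi_s|/2$. It follows that $|e^{-aA/\Lambda}\xi_s|\ge e^{-4a}|\xi_s|/2$. Splitting the spectrum at $5\Lambda$ gives
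$$\mathfrak f(e^{-aA/\Lambda}\xi_s)\le5\Lambda(1+4e^{-2a}).$$
By (3.9), $\mathfrak f(\xi_0)\le6\Lambda$ for large $\Lambda$.

In case (3), $|\Pi_{4\Lambda/3}\xi_T|\ge|\xi_T|/2$. By (3.9), at $s=T-a/\Lambda$,
$$|(I-\Pi_{3\Lambda/2})\xi_s|\le(2e^{-a/6}+o(1))|\xi_s|.$$
Apply (3.5) to a step function rising on $[3/2,2]$. This gives
$$e^{\phi_s}-1\le e^pK^2(2e^{-a/6}+o(1))^2.$$
Choose $a$, and then $\Lambda_*$, so that $\phi_s\le1$. By (1), $\phi\le1+p/16\le p/8$ at all earlier times. $\square$

### 3.3 The effect of one jump

Let $q\le\tilde q$ be forms as above, and let $N$ be a closed subspace. Give $N$ the inner product $q$, and write $\tilde q=q(Q\cdot,\cdot)$ on $N$, so that $Q\ge1$. Suppose the spectral subspace of $Q$ for $[1,e^{p/2}]$ is finite-dimensional, with eigenvalues $\rho_j$ and $q$-orthonormal eigenvectors $\xi_j$. Define
$$Y(N)=\sum_j\Big(\frac p2-\log\rho_j\Big),\qquad E(N)=\operatorname{span}\{\xi_j:\rho_j\le e^{p/4}\}.$$

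**Proposition 3.2.** *If $|w|\le1$, then $Y(N)-Y(N\cap w^\perp)\ge\frac p8|\pi_{E(N)}w|^2$.*

*Proof.* We may assume that $w$ is not orthogonal to $N$. Write $\langle\xi,w\rangle=\gamma\,q(\xi,\eta)$ on $N$, with $\eta\in N$ and $q(\eta)=1$. Then $\gamma^2\le K$.

Put $S=\min(e^{-p/2}Q,1)$. This is a finite-rank perturbation of the identity, and $Y(N)=-\log\det S$. Let $S'$ be its compression to $N\cap w^\perp$, which is the $q$-orthogonal complement of $\eta$. Since $S\le e^{-p/2}Q$ and $S\le1$, the min–max principle gives $Y(N\cap w^\perp)\le-\log\det S'$. By Cramer's rule, $\det S'=q(S^{-1}\eta,\eta)\det S$. Hence
$$\begin{aligned}Y(N)-Y(N\cap w^\perp)&\ge\log\Big(1+\sum_j\Big(\frac{e^{p/2}}{\rho_j}-1\Big)\frac{\langle\xi_j,w\rangle^2}{\gamma^2}\Big)\\&\ge\log\Big(1+\frac{e^{p/4}-1}{K^2}|\pi_{E(N)}w|^2\Big).\end{aligned}$$
By (3.2), the last coefficient is at least $e^{p/8}$. Concavity of the logarithm finishes the proof. $\square$

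### 3.4 The possible jumps detect every adjoint solution

For $u\in U$, define an operator $0\le\mathcal T(u)\le I$ by
$$\langle\mathcal T(u)\xi,\xi\rangle=\min_{\zeta\in H}\Big\{|\xi-\zeta|^2+\int\langle\zeta,\hat w(u,z)\rangle^2\nu(dz)\Big\}.$$
The right side is the squared distance from $(\xi,0)$ to a closed subspace of $H\times L^2(\nu)$, so it is a quadratic form. It is lower semicontinuous in $u$ by Fatou's lemma. For finite-dimensional $E$,
$$\operatorname{tr}(\pi_E\mathcal T(u))\le\int|\pi_E\hat w(u,z)|^2\nu(dz). \tag{3.10}$$
Let $S_\nu$ be the support of $\nu$ in $D(A)$. The kernel of $\mathcal T(u)$ consists of the vectors orthogonal to $w(u,z)$ for all $z\in S_\nu$.

**Lemma 3.1.** *For $u$ in a compact subset of $U$, there are constants $c$ and $R$ such that*
$$|\xi|^2\le c\langle\mathcal T(u)\xi,\xi\rangle+c|\Pi_R\xi|^2. \tag{3.11}$$
*For each $u\in U$ there are $\gamma_0=0,\gamma_1,\dots,\gamma_l$, with increments in $S_\nu\setminus\{0\}$, such that $\bigcap_i\ker\mathcal T(u+\gamma_i)=\{0\}$.*

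*Proof.* By (2.3), $w(u,z)=-(I-M(u)A^{-1})Az+O(|Az|^2)$. Put $\zeta'=\zeta-(M(u)A^{-1})^*\zeta$. For $\delta\le1$, Assumption 2.3 gives
$$r|\zeta'|^2\le c\int\langle\zeta,\hat w\rangle^2d\nu+c|\zeta|^2\int_{|Az|\le\delta}|Az|^2d\nu+\int_{|Az|>\delta}\frac{\langle\zeta',Az\rangle^2}{|Az|^2}d\nu.$$
The coefficient of $|\zeta|^2$ tends to $0$ with $\delta$. The last term is a trace class form. The operators $M(u)A^{-1}$ form a norm-compact family of compact operators. Hence
$$|\zeta|^2\le c\int\langle\zeta,\hat w\rangle^2d\nu+c|\Pi_R\zeta|^2$$
for some $R$. Applying this to the minimiser $\zeta$ proves (3.11).

Let $\Gamma$ be the additive semigroup generated by $S_\nu$. By Assumption 2.3, its span is dense in $D(A)$. We claim that, for any $u\in U$, only $\xi=0$ is orthogonal to $w(u,\gamma)$ for all $\gamma\in\Gamma$.

Indeed, replace $\gamma$ by $j\gamma$ and let $j\to\infty$. The terms of order $j^2$ give $\langle\xi,B(\gamma,\gamma)\rangle=0$. By polarisation and density, $\xi\perp B(v,v')+B(v',v)$ for all $v,v'\in U$. The terms of order $j$ now give $\xi\perp(A-G_0)\Gamma$. Since $A-G_0:D(A)\to H$ is onto, $\xi=0$.

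By (3.11), $\ker\mathcal T(u)$ is finite-dimensional. Suppose $\gamma_0,\dots,\gamma_i$ have been chosen, and $\xi\neq0$ lies in all the corresponding kernels. Apply the claim at $u+\gamma_i$, and use
$$w(v,\gamma+z)=w(v,\gamma)+w(v+\gamma,z).$$
It follows that the sequence can be extended to a point whose kernel does not contain $\xi$. The dimension of the intersection drops, so the procedure terminates. $\square$

Define
$$\Xi(a,a')=\inf_{\mathcal S}\frac1{\dim\mathcal S}\int_a^{a'}\operatorname{tr}\big(\pi_{\mathcal S_s}\mathcal T(X_s)\big)\,ds.$$
Here $\mathcal S$ runs over the non-zero finite-dimensional spaces of adjoint solutions on $[a,a']$, and $\mathcal S_s$ is the space of their values at time $s$. By continuity, the infimum can be restricted to a countable family of terminal spaces. The function $\Xi$ is superadditive in the interval.

**Proposition 3.3.** *Almost surely, $\Xi(1,T)\to\infty$ as $T\to\infty$.*

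*Proof.* It suffices to show that $\varphi(u):=\mathbb E_u\,\Xi(0,1)>0$ for every initial point $u\in U$. Indeed, Poincaré recurrence then gives $\sum_j\varphi(X_j)=\infty$. Since $0\le\Xi(j,j+1)\le1$, the conditional Borel–Cantelli lemma gives $\sum_j\Xi(j,j+1)=\infty$.

**Step 1.** We show that if $\Xi(0,1)=0$, then some non-zero adjoint solution on $[0,1/4]$ satisfies
$$\langle\xi_s,w(X_s,z)\rangle=0\qquad\text{for all }s\in[0,1/4),\ z\in S_\nu. \tag{3.12}$$
The path $X|_{[0,1]}$ is relatively compact in $U$. By (3.11), $\dim\mathcal S\le c\operatorname{tr}(\pi_{\mathcal S_s}\mathcal T(X_s))+c$. So the dimensions are bounded along a minimising sequence. Hence there are solutions $\xi^j$ with
$$\int_0^1\frac{\langle\mathcal T(X_s)\xi^j_s,\xi^j_s\rangle}{|\xi_s^j|^2}ds\to0.$$
Choose $s_j\in[1/2,1]$ at which the integrands tend to zero, and normalise $|\xi^j_{s_j}|=1$. Along a subsequence, $s_j\to s_*$ and $\xi^j_{s_j}\rightharpoonup\xi$. By (3.11), $\xi\ne0$.

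For $s\le1/4$, the vectors $\xi^j_s$ are uniformly bounded and converge weakly to $\xi_s=J_{s,s_*}^*\xi\ne0$. Fatou's lemma gives $\mathcal T(X_s)\xi_s=0$ for almost every such $s$. Right continuity yields (3.12).

**Step 2.** Take $\gamma_0,\dots,\gamma_l$ from Lemma 3.1. Choose $t_j\downarrow0$ such that the following event $\Omega_j$ has positive probability: on $[0,t_j]$, the noise is within $1/j$ in $D(A)$ of a step function taking the values $\gamma_0,\dots,\gamma_l$ in turn. This is possible because the jumps above a small threshold form a compound Poisson process, and the independent remainder is small for short times.

On $\Omega_j$, the mild formula shows that $X$ is within $o(1)$ of $u+\gamma_i$ in $U$ during the $i$-th step.

Suppose that infinitely many $\Omega_j$ contain a path with a non-zero solution $\xi^j$ of (3.12). Normalise $|\xi^j_{t_j}|=1$. By (3.11), a subsequence of these vectors has a weak limit $\xi\ne0$. Along these paths $J_{s,t_j}\to I$ strongly, uniformly in $s\le t_j$. Evaluating (3.12) during the $i$-th step gives $\xi\in\ker\mathcal T(u+\gamma_i)$ for every $i$. This is a contradiction. Thus $\Xi(0,1)>0$ on $\Omega_j$ for large $j$. $\square$

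### 3.5 Extinction of the low frequencies

**Proposition 3.4.** *For all $\kappa,\delta>0$ there is $T>2$ with the following property. For every $\delta'>0$ there are $\Lambda_*$ and events $\mathcal G\subset\mathcal R$, determined by $X|_{[0,T]}$, such that $\mathbb P(\mathcal R^c)\le\delta'$, $\mathbb P(\mathcal G^c)\le\delta+\delta'$, and*
$$n(N_T,\Lambda)\le n(N_0,6\Lambda)\ \text{ on }\mathcal R,\qquad\mathbb E\big[n(N_T,\Lambda)1_{\mathcal G}\,\big|\,\mathcal F_0\big]\le\kappa\,n(N_0,6\Lambda).$$
*Here $N_0$ and $\Lambda\ge\Lambda_*$ are arbitrary and $\mathcal F_0$-measurable.*

*Proof.* By Proposition 3.3, choose $T$ so that $\Xi(1,T-1)\ge1+10/\kappa$ with probability at least $1-\delta$. Choose $b$ with $\mathbb P(\sup_{s\le T}m_s>b)\le\delta'/2$. Take $K,p,\delta_0$ from Proposition 3.1. Since $M_t^*$ is càdlàg in $\mathcal L(V,H)$, we can choose $\varepsilon$ with $\mathbb P(\int_0^Td_s^2ds>\delta_0)\le\delta'/2$. This determines $\Lambda_*$. Put
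$$\mathcal R=\{t_*=T\},\qquad\mathcal G=\mathcal R\cap\{\Xi(1,T-1)\ge1+10/\kappa\}.$$
Write $n_0=n(N_0,6\Lambda)$ and $n_T=n(N_T,\Lambda)$.

**Step 1. The total effect of the jumps is bounded.** For $1\le t\le t_*$, use the forms $q_t,\tilde q_t$ to define
$$Y_t=Y(N_t),\qquad Y_{t-}=Y(N_{t-}),\qquad E_t=E(N_{t-}).$$
By Proposition 3.1(2), a subspace of $N_{t-}$ on which $\tilde q_t\le e^{p/2}q_t$ has dimension at most $n_0$. So these objects are well defined, and $0\le Y_t\le n_0p/2$. Proposition 3.1(1) and the min–max principle give
$$Y_{t-}\le Y_s+n_0\int_s^t\ell,\qquad1\le s<t\le t_*.$$
Apply Proposition 3.2 at finitely many jump times, and this inequality between them. Letting the finite set increase, we obtain
$$\sum_{1<\tau\le t_*}|\pi_{E_\tau}\hat w_\tau|^2\le\frac8p\Big(\frac p2+\frac p{16}\Big)n_0\le5n_0.$$

The space $E_s$ and the event $\{s\le t_*\}$ depend measurably on $s$, on $\mathcal F_0$ and on the noise strictly before $s$. The compensation (Mecke) formula for the Poisson measure of jumps, together with (3.10), gives
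$$\mathbb E\Big[\int_1^T1_{\{s\le t_*\}}\operatorname{tr}\big(\pi_{E_s}\mathcal T(X_s)\big)ds\,\Big|\,\mathcal F_0\Big]\le5n_0. \tag{3.13}$$

**Step 2. Surviving dimensions make this integral large.** Work on $\mathcal R$. Take an $n_T$-dimensional subspace of $N_T$ on which $\mathfrak f\le\Lambda$. Let $\mathcal S_s\subset N_{s-}$ be its image under $J_{s,T}^*$. By Proposition 3.1(3), $\tilde q_s\le e^{p/8}q_s$ on $\mathcal S_s$ for $1\le s\le T-1$. In particular $n_T\le n_0$.

For $\xi\in\mathcal S_s$, the component $q_s$-orthogonal to $E_s$ has squared $q_s$-norm at most $e^{-p/4}\tilde q_s(\xi)\le e^{-p/8}q_s(\xi)$. Thus $\|(I-\pi_{E_s})\pi_{\mathcal S_s}\|^2\le K^2e^{-p/8}$. Since $\mathcal T\le I$,
$$\operatorname{tr}(\pi_{\mathcal S_s}\mathcal T)\le2\operatorname{tr}(\pi_{E_s}\mathcal T)+2K^2e^{-p/8}n_T.$$
Integrate over $[1,T-1]$ and use (3.2). On $\mathcal G$ this gives
$$\frac{10}\kappa\,n_T\le2\int_1^{T-1}\operatorname{tr}\big(\pi_{E_s}\mathcal T(X_s)\big)ds.$$
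Now (3.13) completes the proof. $\square$

From now on $N_0=H$.

**Proposition 3.5.** *For each $\Lambda$, $\mathbb P(n(N_t,\Lambda)\ge1)\to0$ as $t\to\infty$. Consequently*
$$\lim_{t\to\infty}\frac1t\,\mathbb E\log\|\pi_{N_t}J_{0,t}\|=-\infty. \tag{3.14}$$

*Proof.* Fix $\kappa$ with $2\kappa<(6e^2)^{-2D}$, and let $\eta>0$. Since $\mathbb E\,m_0^2<\infty$, we can apply Proposition 3.4 so that
$$\mathbb P(\mathcal G^c)\le\frac{\eta\kappa}2,\qquad\mathbb E\Big[1_{\mathcal R^c}\int_0^Tm_s^2\,ds\Big]\le\eta.$$
Let $\mathcal R_j,\mathcal G_j$ be the same events for the interval $[jT,(j+1)T]$. For a large integer $k$, define decreasing adapted levels by
$$\Lambda_0=(6e^2)^k,\qquad\Lambda_{j+1}=\frac{\Lambda_j}6\exp\Big(-1_{\mathcal R_j^c}\int_{jT}^{(j+1)T}m_s^2\,ds\Big).$$
Markov's inequality gives $\mathbb P(\Lambda_k<e^k)\le\eta$.

Put $n_j=n(N_{jT},\Lambda_j)1_{\{\Lambda_j\ge\Lambda_*\}}$. Then $n_{j+1}\le n_j$. On $\mathcal R_j$ this is Proposition 3.4, and on $\mathcal R_j^c$ it follows from (3.1). Moreover, with $p_j=\mathbb P(\mathcal G_j^c\mid\mathcal F_{jT})$,
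$$\mathbb E[n_{j+1}\mid\mathcal F_{jT}]\le\min(1,\kappa+p_j)\,n_j.$$
Let $I_j=\#\{i<j:p_i\le\kappa\}$. Then $(2\kappa)^{-I_j}n_j$ is a supermartingale. Also $\mathbb E(k-I_k)\le\eta k/2$, so $\mathbb P(I_k<k/2)\le\eta$. For $e^k\ge\Lambda_*$ we conclude that
$$\mathbb P\big(n(N_{kT},e^k)\ge1\big)\le2\eta+C(6e^2)^{Dk}(2\kappa)^{k/2}.$$
The last term tends to zero. By stationarity, $\mathbb P(n(N_t,\Lambda)\ge1)$ is non-increasing in $t$, because a longer past adds constraints. Since $\eta$ is arbitrary, the first assertion follows.

For $\xi_t\in N_t$ we have $\xi_s\in N_s$ for all $s\le t$. The second inequality in (3.1) therefore gives
$$\log\|\pi_{N_t}J_{0,t}\|\le\frac12\int_0^t\big(m_s^2-\Lambda1_{\{n(N_s,\Lambda)=0\}}\big)ds.$$
Take expectations, divide by $t$, and let $t\to\infty$ and then $\Lambda\to\infty$. $\square$

### 3.6 Coupling by moving the jump times

**Proof of Theorem 2.2.** By (3.14), fix $t_1$ with $\mathbb E\log\|\pi_{N_{t_1}}J\|<0$, where $J=J_{0,t_1}$.

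**Step 1. Dependence on the jump times.** Fix $\delta>0$. Represent the jumps of $L$ in $(0,t_1)$ with $|Az|>\delta$ by a Poisson number $k$, i.i.d. sizes $z_1,\dots,z_k$, and a uniform vector of times $\tau\in(0,t_1)^k$. These are independent of the rest of the noise. Put $Z=\sum_i|Az_i|$.

Let $X'$ start from $X_0+v$, with the times $\tau$ replaced by $\tau+s\in(0,t_1)^k$. Put
$$h=\sum_iz_i\big(1_{[\tau_i+s_i,\infty)}-1_{[\tau_i,\infty)}\big),\qquad y=X'-X-h.$$
Then $h(t_1)=0$, $|Ah|\le Z$ and $\int|Ah|\,dt\le Z|s|$. Moreover
$$y'+Ay=F(X+h+y)-F(X+h)+w(X,h),\qquad y(0)=v.$$
We have $|w(X,h)|\le C|Ah|(1+Z+|X|_U)$. By (2.2), the energy estimate gives
$$\sup_t|y|+\|y\|_{L^2(0,t_1;V)}\le\Theta_*(|v|+|s|), \tag{3.15}$$
where
$$\Theta_*=C(1+Z)\big(1+Z+\sup_t|X_t|_U\big)\exp\Big(C\int_0^{t_1}m_t^2\,dt+CZ^21_{\{B\ne0\}}\Big).$$
Proposition 2.1(3) and Assumption 2.2 give $\mathbb E\log\Theta_*<\infty$.

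By (2.1) and (2.2), the expression $F(X+h+y)-F(X+h)-M(X)y$ has $V^*$-norm at most $C|y|(\|y\|+|Ah|)$. By (3.15), it is $o(|v|+|s|)$ in $L^2(0,t_1;V^*)$. Also $X$ is càdlàg in $U$, and $w(X_{\tau_i},-z_i)=-w_{\tau_i}$. Duhamel's formula thus gives, almost surely,
$$X'_{t_1}-X_{t_1}=Jv+\mathcal As+o(|v|+|s|),\qquad\mathcal As=-\sum_is_iJ_{\tau_i,t_1}w_{\tau_i}. \tag{3.16}$$
In particular $\|J\|,\|\mathcal A\|\le\Theta_*$.

**Step 2. A piecewise constant control.** As $\delta\downarrow0$, the projections onto $(\operatorname{Ran}\mathcal A)^\perp$ decrease to $\pi_{N_{t_1}}$. Put $\Psi=-\mathcal A^*(\mathcal A\mathcal A^*+\beta)^{-1}J$. Then
$$J+\mathcal A\Psi=\beta(\mathcal A\mathcal A^*+\beta)^{-1}J.$$
Since $J$ is compact, this converges in norm to $\pi_{N_{t_1}}J$ as $\beta\downarrow0$ and then $\delta\downarrow0$. Its norm is at most $\|J\|$. By Fatou's lemma, we can fix $\delta$ and $\beta$ with $\mathbb E\log\|J+\mathcal A\Psi\|<0$. The inequality persists when $\Psi$ is replaced by $\Psi1_{\{\|\Psi\|\le R\}}$ for a large $R$.

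Divide $(0,t_1)^k$ into dyadic cubes of side $2^{-l}t_1$. Let $\bar\Psi$ be the average of the truncated $\Psi$ over $\tau$ in each cube, with all other variables fixed. Then $\|\bar\Psi\|\le R$. By martingale convergence and Fatou's lemma, we can fix $l$ with
$$\mathbb E\log\|J+\mathcal A\bar\Psi\|<0.$$

Given $X_0$ and $v$, translate $\tau$ by $\bar\Psi v$ *cyclically within its cube*. Since $\bar\Psi$ is constant on the cube, this preserves the law of the noise exactly. Say that a *wrap* occurs if $\tau+\bar\Psi v$ lies outside the cube. Its probability is at most $C|v|$, uniformly in $X_0$.

Let $\Theta$ be the supremum of $|X'_{t_1}-X_{t_1}|/|v|$ over those $v$ with $0<|v|\le r_0$ for which no wrap occurs. By (3.15), $\Theta\le(1+R)\Theta_*$. By (3.16), $\Theta\to\|J+\mathcal A\bar\Psi\|$ as $r_0\to0$. So we can fix $r_0$ with
$$\mathbb E\log\Theta<0.$$

**Step 3. Iteration.** Let $\Theta_j$ be the same variable for the block $[jt_1,(j+1)t_1]$ of the reference solution $X$. By Birkhoff's theorem, $j^{-1}\sum_{i<j}\log\Theta_i$ converges to a limit with negative mean. A shift-invariant variable of a stationary Markov chain is almost surely a function of its initial state. Hence, for $u$ in a set of positive $\mu$-measure,
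$$\Sigma:=\sum_{j\ge0}\prod_{i<j}\Theta_i<\infty\qquad\mathbb P_u\text{-a.s.}$$

Fix such a $u$. Start $X$ at $u$ and $X'$ at $x$, and put $v_j=X'_{jt_1}-X_{jt_1}$. On the $j$-th block, drive $X'$ by the noise transformed with $v=v_j$. Given the past, this noise has the original law. So $X'$ has the law of $X^x$.

Let $\eta\le r_0$. Summing conditional probabilities, the chance of a wrap in some block $j$ with $\sum_{i\le j}|v_i|\le\eta$ is at most $C\eta$. Suppose that there is no such wrap and that $\Sigma|x-u|\le\eta$. Induction then gives
$$|v_j|\le|x-u|\prod_{i<j}\Theta_i\quad\text{for all }j.$$
Therefore
$$\mathbb P(v_j\not\to0)\le C\eta+\mathbb P_u(\Sigma|x-u|>\eta).$$
Let $x\to u$ and then $\eta\to0$. $\square$

**Proof of Theorem 2.1.** We use a lower bound argument of a standard type; compare [11]. Take an invariant measure $\mu$, and $t_1,u$ from Theorem 2.2. For a bounded Lipschitz function $f$, put
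$$\Delta(x,y)=\limsup_{j\to\infty}|P_{jt_1}f(x)-P_{jt_1}f(y)|,\qquad\Delta^*=\sup_{x,y}\Delta(x,y).$$
Suppose $\Delta^*>0$. By Theorem 2.2, $u$ has an open neighbourhood $O$ with $\Delta\le\Delta^*/2$ on $O\times O$.

The function $P_{t_1}(\cdot,O)$ is positive by irreducibility, and lower semicontinuous by the Feller property. It is therefore bounded below on the compact set $\mathcal K$ of Proposition 2.1. Hence there is $\theta>0$ such that, for every $x$, $P_{it_1}(x,O)\ge\theta$ for all large $i$. By the Markov property and Fatou's lemma, for large $i$,
$$\Delta(x,y)\le\iint\Delta(x',y')\,P_{it_1}(x,dx')\,P_{it_1}(y,dy')\le\Big(1-\frac{\theta^2}2\Big)\Delta^*.$$
Taking the supremum gives a contradiction. Thus $\Delta\equiv0$. Integration in $y$ against $\mu$ shows that $P_{jt_1}(x,\cdot)\to\mu$ weakly.

By (2.4) and stochastic continuity, $(s,x)\mapsto P_sf(x)$ is continuous. Hence $P_{jt_1+s_j}f(x)\to\int P_sf\,d\mu=\int f\,d\mu$ whenever $s_j\to s$ in $[0,t_1]$. This proves convergence in continuous time, and with it uniqueness. Full support follows from irreducibility. $\square$

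## 4 Applications

The assumptions on the noise and on the drift can be checked separately.

### 4.1 Examples for Assumptions 2.2 and 2.3

**Example 4.1 (cylindrical noise).** Let $L$ be given by (1.2), with all $\beta_k\neq0$, and let $\nu_1\ne0$ be the Lévy measure of $L_1$. For a jump $z$ of the $k$-th component, $Az/|Az|=\pm e_k$. The integral in Assumption 2.3 therefore equals $\nu_1(\mathbb R)|\xi|^2$, and that assumption always holds.

Assumption 2.2 holds if
$$\mathbb E\,L_1(1)^4<\infty,\qquad\sum_k\lambda_k^2\beta_k^2<\infty. \tag{4.1}$$
When $B=0$, it also holds for symmetric $a$-stable components with $\sum_k|\lambda_k\beta_k|^a<\infty$, for any $a\in(0,2)$.

The density condition of Corollary 2.1 holds if the support of $\nu_1$ generates a dense subsemigroup of $\mathbb R$. This is so if the support contains two points of opposite signs with irrational ratio. It is also so if $\nu_1$ is infinite and charges both half-lines [19, Examples 4.1 and 4.2].

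**Example 4.2 (subordinated noise).** Take a Wiener process in $D(A)$ with injective trace class covariance. Subordinate it by a driftless subordinator with infinite Lévy measure and finite second moment. The law of the direction of a Gaussian vector is invariant under scaling. So the integral in Assumption 2.3 is infinite for every $\xi\ne0$. Assumption 2.2 and the density condition also hold.

### 4.2 Hydrodynamical systems

Let $\mathcal O\subset\mathbb R^2$ be a smooth bounded domain, and consider
$$du+\big((u\cdot\nabla)u-\varkappa\Delta u+\nabla\mathsf p\big)dt=f\,dt+\sum_k\beta_ke_k\,dL_k,\qquad\operatorname{div}u=0,\quad u|_{\partial\mathcal O}=0. \tag{4.2}$$
Here $H$ is the usual space of solenoidal $L^2$ fields, and the $e_k$ are the Stokes eigenfunctions.

**Proposition 4.1.** *Let $\varkappa>0$ and $f\in H$ be arbitrary. Let the $L_k$ be i.i.d. pure jump Lévy processes whose possible jumps generate a dense subsemigroup of $\mathbb R$. Assume (4.1) and $\beta_k\ne0$ for all $k$. Then (4.2) has a unique invariant measure, and the law of every solution converges weakly to it.*

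*Proof.* Let $A$ be $\varkappa$ times the Stokes operator, so that $\lambda_k\ge ck$. Take $\langle B(u,v),w\rangle=\int(u\cdot\nabla v)\cdot w$ and $G\equiv f$. The first bound in Assumption 2.1(a) follows from Ladyzhenskaya's inequality. The second follows from Agmon's inequality $\|u\|_{L^\infty}^2\le C|u||Au|$. Apply Example 4.1 and Corollary 2.1. $\square$

The same two inequalities verify Assumption 2.1 for the Navier–Stokes equations with zero mean on the 2D torus. They also verify it for the 2D magneto-hydrodynamic equations in the formulation of [6].

For the GOY and Sabra shell models and the 3D Leray-$\alpha$ model, one has $|\langle B(u,v),w\rangle|\le C|u|\,\|v\|\,|w|$. This implies both bounds in Assumption 2.1(a). So Proposition 4.1 holds for these systems too.

### 4.3 Reaction–diffusion systems

Let $\mathcal O\subset\mathbb R^d$, $d\le3$, be smooth and bounded, and let $g\in C_b^2(\mathbb R^n;\mathbb R^n)$. Consider
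$$du=(\Delta u+g(u))\,dt+dL,\qquad u|_{\partial\mathcal O}=0. \tag{4.3}$$

**Proposition 4.2.** *Let $L$ satisfy Assumptions 2.2 (with $B=0$) and 2.3, and the density condition of Corollary 2.1. Then (4.3) has a unique invariant measure on $L^2(\mathcal O;\mathbb R^n)$ and is mixing.*

*Proof.* Take $B=0$, $G_0=0$ and $G(u)=g\circ u$. The bound in Assumption 2.1(b) follows from Hölder's inequality and the embedding $H_0^1\subset L^4$. Apply Corollary 2.1. $\square$

No monotonicity or smallness of $g$ is needed. For stable components, the result allows every index in $(0,2)$ and requires no lower bound on $|\beta_k|$.
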